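\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\tF}{\tilde F}
\newcommand{\tG}{\tilde G}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\lSh}{\mathbf{Sh}^{\diamondsuit}}
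\newcommand{\wSh}{\mathbf{Sh}^{w}}
\newcommand{\cSh}{\mathbf{Sh}^{c}}
\newcommand{\Coh}{\operatorname{\mathbf{Coh}}}
\newcommand{\Qcoh}{\operatorname{\mathbf{Qcoh}}}
\newcommand{\Indcoh}{\operatorname{\mathbf{IndCoh}}}
\newcommand{\perf}{\operatorname{\mathbf{perf}}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{A short proof of the nonequivariant coherent-constructible correspondence for toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwagaki identified coherent sheaves on a toric stack, possibly singular and noncomplete, with wrapped constructible sheaves on a real torus. We give a short proof of his theorem in its full generality. We compute the kernel of one explicit functor from sheaves on the torus to quasi-coherent sheaves. Smooth and singular cones are handled by the same argument, and no resolution of singularities is used.
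\end{abstract}

\section{Introduction}

Homological mirror symmetry compares coherent sheaves on a toric variety with a Fukaya category of $(\bC^*)^n=T^*T^n$. Such Fukaya categories can be described by sheaves on the real torus $T^n$ \cite{NZ,Nad,GPS}. The resulting statement about sheaves is the coherent-constructible correspondence, which goes back to Bondal \cite{Bon} and was formulated by Fang--Liu--Treumann--Zaslow \cite{FLTZ,FLTZ2,Tr}.

The base field is $\bC$. Let $\beta\colon L\to N$ be a map of lattices with finite cokernel, let $M$ be the dual of $N$, and let $n$ be its rank. Take finite fans $\hS$ in $L_\bR$ and $\Sigma$ in $N_\bR$, subject to the hypothesis of \cite{Ku}:

\begin{condition}\label{cond}
The map $\beta_\bR$ sends each cone $\hs\in\hS$ onto a cone $\sigma\in\Sigma$, and $\hs\mapsto\sigma$ is an isomorphism of posets.
\end{condition}

The associated toric stack is $\cX:=[X_{\hS}/G_\beta]$, where $G_\beta$ is the kernel of $L\otimes\bC^*\to N\otimes\bC^*$. Every toric variety and every toric orbifold arises this way. Write $p\colon M_\bR\to T^n:=M_\bR/M$ for the projection, and put
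\begin{equation}
P_\sigma:=\{x\in M_\bR\mid \langle x,\beta(\hs\cap L)\rangle\subset\bZ\},\qquad
\Lambda:=\bigcup_{\sigma\in\Sigma}p(P_\sigma)\times(-\sigma)\subset T^*T^n .
\end{equation}
This is the Lagrangian $\Lambda_{\hS,\beta}$ of \cite{Ku}.

On the coherent side we have the stable $\infty$-categories $\perf\cX\subset\Coh\cX\subset\Qcoh\cX$ of perfect, bounded coherent and quasi-coherent complexes, and the ind-completion $\Indcoh\cX$ of $\Coh\cX$. On the constructible side, $\lSh_\Lambda(T^n)$ consists of the quasi-constructible complexes with microsupport in $\Lambda$. Its compact objects form $\wSh_\Lambda(T^n)$, and its objects with perfect stalks form $\cSh_\Lambda(T^n)$. We reprove the following.

\begin{theorem}[Kuwagaki {\cite[Theorems 1.2 and 1.3]{Ku}}]\label{main}\leavevmode
\begin{enumerate}
\item There are equivalences $\Coh\cX\simeq\wSh_\Lambda(T^n)$ and $\Indcoh\cX\simeq\lSh_\Lambda(T^n)$.
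\item For complete $\cX$, there is an equivalence $\perf\cX\simeq\cSh_\Lambda(T^n)$.
\item For smooth and complete $\cX$, the categories $\wSh_\Lambda(T^n)$ and $\cSh_\Lambda(T^n)$ coincide.
\end{enumerate}
\end{theorem}

Special cases were known earlier \cite{Tr,SS}. Other proofs have been given by Vaintrob \cite{Va} for smooth complete varieties, by Zhou \cite{Zh} and Bai--Hu \cite{BH} for smooth projective varieties, and by Shende \cite{Sh} for smooth stacks. As far as we know, the singular case has rested on the original argument. That argument settles smooth affine charts, glues categories, and then reaches singular charts by a long comparison with a toric resolution.

We use instead a functor $\Phi\colon\Sh(T^n)\to\Qcoh\cX$, defined on all sheaves, which records compactly supported cohomology on translates of open dual cones. Its right adjoint $K$ is easily seen to be fully faithful and to take values in $\lSh_\Lambda(T^n)$. Theorem \ref{main} then follows formally from a description of the kernel of $\Phi$.

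\begin{theorem}\label{kernel}
Let $G\in\Sh(T^n)$ be bounded below. Then $\Phi(G)\simeq0$ if and only if $\hom(G,F)\simeq0$ for all $F\in\lSh_\Lambda(T^n)$.
\end{theorem}

The main step is Lemma \ref{key}. It cuts a region containing no point of $P_\sigma$ into finitely many pieces, to each of which the propagation theorem of Kashiwara--Schapira applies directly. This replaces \cite[Section 12]{Ku}. Noncomplete fans are handled by a short Fourier inversion (Lemma \ref{unit}), which replaces the induction by subdivisions in \cite[Section 10]{Ku}.

Several ingredients come from earlier work. The functor $\Phi$ is a stacky form of one suggested by Treumann \cite[Remark 3.4]{Tr}. For its contravariant version he proved coherence on constructible sheaves, and he reduced the smooth complete case to a conservativity statement \cite[Section 3]{Tr}. The stalks of the kernel defining $\Phi$ are Bondal's line bundles \cite{Bon} in the smooth case, and conic modules \cite{FMS} on affine toric varieties. The idea of treating all sheaves on the torus at once is Vaintrob's \cite{Va}. That of corepresenting stalks is from \cite{Zh}, where it is attributed to Treumann. The projectors of Section \ref{sec:proj} come from \cite{KS,Tam,GS} and were applied to this problem in \cite{Ku,BH}. A special case of Lemma \ref{key}, for certain bounded chambers, is \cite[Lemma 12.3]{Ku}. What we add is Theorem \ref{kernel}, its proof, and the deduction of Theorem \ref{main} from it.

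Sections 2 and 3 collect background on microlocal sheaf theory and on toric stacks. Section 4 constructs $\Phi$ and $K$. Theorem \ref{kernel} is proved one cone at a time in Section 5, and globally in Section 6. Section 7 deduces Theorem \ref{main}. Numbered references to \cite{Ku} follow the arXiv version.

\section{Preliminaries on microlocal sheaf theory}

\subsection{Microsupports}

We write $\Sh(Z)$ for the unbounded derived $\infty$-category of sheaves of $\bC$-vector spaces on $Z$. All functors are derived and degrees are cohomological. For a locally closed $Y\subset Z$, the sheaf $\bC_Y$ is the constant sheaf on $Y$ extended by zero. We fix an orientation of $M_\bR$ and regard elements of $N_\bR$ as linear functions on $M_\bR$. We use four standard facts about the microsupport $\ms$.

\begin{itemize}
\item[(F1)] Let $F\in\Sh(M_\bR)$, and let $f$ and $g\geq0$ be smooth functions. Suppose that the closure $D$ of $\{f\leq0<g\}$ is compact, and that $(x,-df_x-t\,dg_x)\notin\ms(F)$ for $x\in D$ and $t\geq0$. Then restriction gives $\Gamma(\{f>0\}\cup\{g>0\},F)\simeq\Gamma(\{f>0\},F)$. This is the non-characteristic deformation lemma (\cite[Proposition 2.7.2]{KS}, and \cite[Theorem 2.3]{RS} for unbounded complexes) applied to the family $\{f+tg>0\}_{t\geq0}$.
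\item[(F2)] The sheaves with microsupport in a given closed conic set are stable under limits and colimits, and their inclusion into all sheaves has a left adjoint (\cite[Section 4]{GPS}, \cite{Kuo}).
\item[(F3)] Let $\cS$ be a linear triangulation of $T^n$. A sheaf has microsupport in the union of the conormals of the open simplices if and only if it is constant on each of them. Taking stalks identifies the category of such sheaves with the derived category of representations of the finite poset $\cS$. The stalk on a simplex $e$ is corepresented by $G_e:=\bC_{\mathrm{star}(e)}$, where $\mathrm{star}(e)$ is the open star (\cite[Chapter VIII]{KS}, \cite[Section 4]{GPS}).
\item[(F4)] If $\gamma\subset M_\bR$ is a closed convex cone, then $\ms(\bC_\gamma)\subset\{(x,\xi)\in\gamma\times\gamma^\vee\mid\xi(x)=0\}$ (\cite[Section 5.3]{KS}).
\end{itemize}

\subsection{Propagation}

Let $\gamma\subset M_\bR$ be a closed convex cone. An open set $\Omega$ is \emph{$\gamma$-open} if $\Omega+\gamma=\Omega$. These sets form the \emph{$\gamma$-topology}. The next result is \cite[Proposition 5.2.1]{KS}. We include a proof because we need it for unbounded complexes.

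\begin{proposition}\label{prop}
Assume that $\gamma$ contains no line. Let $F\in\Sh(M_\bR)$, and let $Y$ be locally closed in the $\gamma$-topology. Suppose that
\begin{enumerate}
\item $(y+\gamma)\cap Y$ is bounded for each $y\in Y$, and
\item $\ms(F)$ is disjoint from $W\times(-\Int\gamma^\vee)$ for some open set $W\supset Y$.
\end{enumerate}
Then $\hom(\bC_Y,F)\simeq0$.
\end{proposition}

\begin{proof}
Write $Y=\Omega_1\setminus\Omega_0$ with $\Omega_0\subset\Omega_1$ both $\gamma$-open. We must show that $\Gamma(\Omega_1,F)\simeq\Gamma(\Omega_0,F)$.

Every $\gamma$-open set has the form $\{g>0\}$ with $g\geq0$ smooth and $dg\in\gamma^\vee$. For a ball plus $\gamma$, mollify the indicator function of a smaller ball plus $\gamma$; in general, take a convergent weighted sum of such functions. Choose such a function $g_0$ for $\Omega_0$, fix $\ell\in\Int\gamma^\vee$, and put $f_s:=sg_0-e^{-\ell}$ for $s>0$. Then $df_s\in\Int\gamma^\vee$, and the $\gamma$-open sets $O_s:=\{f_s>0\}$ increase to $\Omega_0$.

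Let $B$ be an open set with compact closure in $\Omega_1$, and put $D_s:=(\overline B+\gamma)\setminus O_s$. For $x\in\overline B$, assumption (i) gives $r>0$ such that the compact slice $x+(\gamma\cap\{\ell=r\})$ lies in $\Omega_0$, hence in some $O_s$. This $O_s$ contains $x'+(\gamma\cap\{\ell\geq r\})$ for all $x'$ near $x$. Therefore $D_s$ is compact for large $s$. The $D_s$ decrease to a subset of $Y$, so $D_s\subset W$ for large $s$.

Now apply (F1) to $f_s$ and a function $g$ as above for $B+\gamma$. We get $\Gamma(O_s\cup(B+\gamma),F)\simeq\Gamma(O_s,F)$ for large $s$. Take the limit over $s$, and then over $B$.
\end{proof}

\subsection{Projectors}\label{sec:proj}

The convolution $G\star G'$ on $\Sh(M_\bR)$ is the proper push-forward of $G\boxtimes G'$ under addition. Its unit is $\bC_{\{0\}}$. For $\sigma\in\Sigma$, put $\Theta_\sigma:=\bC_{\Int\sigma^\vee}[n]$, so that
\begin{equation}\label{stalk}
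(G\star\Theta_\sigma)_x\simeq\Gamma_c(x-\Int\sigma^\vee,G)[n].
\end{equation}
The Verdier dual of $\bC_{\sigma^\vee}\to\bC_{\{0\}}$ is a map $\eta\colon\bC_{\{0\}}\to\Theta_\sigma$. Let $R_\sigma$ be its fiber. Let $\cC_\sigma\subset\Sh(M_\bR)$ be the stable subcategory generated under colimits by the $\bC_\Omega$ with $\Omega$ convex and $\sigma^\vee$-open.

\begin{lemma}\label{proj}
Let $G\in\Sh(M_\bR)$ and $F\in\cC_\sigma$.
\begin{enumerate}
\item We have $G\star\Theta_\sigma\in\cC_\sigma$, $F\star R_\sigma\simeq0$, and $\Theta_\sigma\star\Theta_\tau\simeq\Theta_{\sigma\cap\tau}$ for $\tau\in\Sigma$.
\item We have $\hom(G\star R_\sigma,F)\simeq0$.
\item The complex $F$ is pulled back from the $\sigma^\vee$-topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be convex and open. The fibers of the addition map on $U\times\Int\sigma^\vee$ are convex and open, so $\bC_U\star\Theta_\sigma\simeq\bC_{U+\sigma^\vee}$. The map $\bC_U\to\bC_{U+\sigma^\vee}$ induced by $\eta$ is invertible at each $x\in U$, since there it is dual to the restriction $\Gamma((x-U)\cap\sigma^\vee,\bC)\to\Gamma(\{0\},\bC)$. The $\bC_U$ generate $\Sh(M_\bR)$ and $\sigma^\vee+\tau^\vee=(\sigma\cap\tau)^\vee$, so (i) follows.

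By (i), $R_\sigma\star\Theta_\sigma\simeq0$ and $F\simeq F\star\Theta_\sigma$. By naturality of $\eta$, any map from a shift of $G\star R_\sigma$ to $F$ therefore factors through zero. This is (ii).

Taking $G=\bC_U$ in (ii) gives $\Gamma(U+\sigma^\vee,F)\simeq\Gamma(U,F)$. So if $\phi$ is the identity map from $M_\bR$ to $M_\bR$ with the $\sigma^\vee$-topology, then $\phi^{-1}\phi_*F\to F$ is invertible on stalks.
\end{proof}

\section{Preliminaries on toric stacks}

We embed $M\subset L^\vee$ and $M_\bR\subset L^\vee_\bR$ by the dual of $\beta$. The dimension of a cone is determined by its poset of faces, so Condition \ref{cond} makes $\beta_\bR$ injective on the span of each $\hs$. Hence every $a\in L^\vee$ agrees on $\hs$ with some $\chi\in M_\bR$, unique modulo $\sigma^\perp$, and $P_\sigma$ is the set of all such $\chi$. It is a closed subgroup containing $M$, and
\begin{equation}\label{faces}
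P_\tau=P_\sigma+\tau^\perp\qquad\text{for every face $\tau$ of $\sigma$.}
\end{equation}
For any $\sigma,\tau\in\Sigma$, the separation lemma \cite[Lemma 1.2.13]{CLS} provides $u$ with
\begin{equation}\label{sep}
u\in M\cap\sigma^\vee\cap(-\tau^\vee),\qquad \sigma\cap u^\perp=\sigma\cap\tau .
\end{equation}
Then $(\sigma\cap\tau)^\vee=\bigcup_{k\geq0}(\sigma^\vee-ku)$.

Let $A_\sigma:=\bC[\hs^\vee\cap L^\vee]$, with monomials $t^a$, graded by the character group $L^\vee/M$ of $G_\beta$. Let $j_\sigma\colon\cU_\sigma:=[\Spec A_\sigma/G_\beta]\to\cX$ be the open inclusion. Then $\Qcoh\cU_\sigma$ is the derived category of graded $A_\sigma$-modules, and $A_{\sigma\cap\tau}=A_\sigma[t^{-u}]$ for $u$ as in \eqref{sep}.

By Zariski descent, $\Qcoh\cX$ is the limit of the categories $\Qcoh\cU_\sigma$, and each object $\cE$ is the finite limit of the objects $j_{\sigma*}j_\sigma^*\cE$. If $\cE$ is coherent, then $\hom(\cE,-)$ commutes with filtered colimits that are uniformly bounded below. Indeed, this can be checked on each $\cU_\sigma$, where $\cE$ has a resolution by free modules of finite rank.

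Finally, fix a linear triangulation $\cS$ of $T^n$ in which every $p(P_\sigma)$ is a subcomplex. By (F3), every sheaf with microsupport in $\Lambda$ is constant on the open simplices. So $\lSh_\Lambda(T^n)$ is the category of \emph{all} sheaves with microsupport in $\Lambda$. Denote its left orthogonal in $\Sh(T^n)$ by $\cN$. By (F2), the right orthogonal of $\cN$ is again $\lSh_\Lambda(T^n)$. For $G\in\Sh(T^n)$ we write $\tG:=p^{-1}G$.

\section{The functor $\Phi$ and its right adjoint}

For $a\in L^\vee$, with $\chi\in P_\sigma$ agreeing with $a$ on $\hs$, put
\begin{equation}
C_\sigma(a):=\{x\in M_\bR\mid a-x\in\Int\hs^\vee\}=\chi-\Int\sigma^\vee .
\end{equation}
We have $C_\sigma(a)\subset C_\sigma(a+b)$ for $b\in\hs^\vee\cap L^\vee$. Hence $\bigoplus_{a\in L^\vee}\bC_{C_\sigma(a)}\,t^a$ is a sheaf of graded $A_\sigma$-submodules of the constant sheaf $\bC[L^\vee]$ on $M_\bR$. It is invariant under $(x,t^a)\mapsto(x+m,t^{a+m})$ for $m\in M$, so it descends to a sheaf $\cB_\sigma$ of graded $A_\sigma$-modules on $T^n$.

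For a face $\tau$ of $\sigma$ and $u$ as in \eqref{sep}, the set $C_\tau(a)$ is the increasing union of the $C_\sigma(a+ku)$. Thus the inclusion $\cB_\sigma\subset\cB_\tau$ identifies $\cB_\tau$ with $\cB_\sigma\otimes_{A_\sigma}A_\tau$. The colimit-preserving functors
\begin{equation}
\Phi_\sigma(G):=\Gamma(T^n,G\otimes\cB_\sigma)[n]\in\Qcoh\cU_\sigma
\end{equation}
therefore glue to a colimit-preserving functor $\Phi\colon\Sh(T^n)\to\Qcoh\cX$. Let $K$ be its right adjoint.

The part of $\cB_\sigma$ of degree $[a]$ is $p_!\bC_{C_\sigma(a)}$. The projection formula and \eqref{stalk} give, for $G\in\Sh(T^n)$ and $H\in\Sh(M_\bR)$,
\begin{align}
\Phi_\sigma(G)_{[a]}&\simeq\Gamma_c(C_\sigma(a),\tG)[n]\simeq(\tG\star\Theta_\sigma)_\chi,\label{down}\\
\Phi_\sigma(p_!H)&\simeq\bigoplus_{a\in L^\vee}\Gamma_c(C_\sigma(a),H)[n]\,t^a.\label{up}
\end{align}
In particular, $\Phi$ lowers a lower bound on degrees by at most $n$.

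\begin{lemma}\label{easy}
\leavevmode
\begin{enumerate}
\item The objects $\Phi(G_e)$, $e\in\cS$, belong to $\Coh\cX$.
\item The functor $\Phi$ vanishes on $\cN$, and $K$ takes values in $\lSh_\Lambda(T^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $G_e$ is a finite extension of sheaves $p_!\bC_\Delta$, with $\Delta\subset M_\bR$ a relatively open simplex. By \eqref{up}, $\Phi_\sigma(p_!\bC_\Delta)$ is a shift of the submodule of $\bC[L^\vee]$ spanned by the $t^a$ for which $C_\sigma(a)$ meets $\Delta$. As $\Delta$ is bounded, this module lies in some $t^bA_\sigma$. So it is finitely generated.

(ii) By \eqref{down} and Verdier duality, the linear dual of $\Phi_\sigma(G)_{[a]}$ is $\hom(G,p_*\bC_{\chi-\sigma^\vee})$. By (F4), a point of $\ms(\bC_{\chi-\sigma^\vee})$ lies in $(\chi+\tau^\perp)\times(-\tau)$ for some face $\tau$ of $\sigma$, and $\chi+\tau^\perp\subset P_\tau$. The sheaf $p^{-1}p_*\bC_{\chi-\sigma^\vee}$ is the product of the $M$-translates of $\bC_{\chi-\sigma^\vee}$, so $p_*\bC_{\chi-\sigma^\vee}\in\lSh_\Lambda(T^n)$ by (F2). Hence $\Phi$ vanishes on $\cN$. By adjunction, the image of $K$ is right orthogonal to $\cN$.
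\end{proof}

\begin{proposition}\label{ff}
The counit $\Phi K\to\mathrm{id}$ is invertible. Equivalently, $K$ is fully faithful.
\end{proposition}

\begin{proof}
It suffices to test the counit on $j_{\sigma*}\cE$ for $\cE\in\Qcoh\cU_\sigma$. Put $F:=K(j_{\sigma*}\cE)$, so that $\hom(G,F)\simeq\hom(\Phi_\sigma(G),\cE)$ for all $G$.

By \eqref{up} and \eqref{stalk}, $\Phi_\sigma(p_!H)$ is a sum of stalks of $H\star\Theta_\sigma$. It vanishes for $H=\tF\star R_\sigma$, so $\hom(\tF\star R_\sigma,\tF)\simeq0$. Hence $\tF$ is a retract of $\tF\star\Theta_\sigma$, and $\tF\in\cC_\sigma$.

Let $\tau\in\Sigma$. Since $C_{\sigma\cap\tau}(a)=C_\tau(a)-\sigma^\vee$, a convex $\sigma^\vee$-open set $\Omega$ meets $C_\tau(a)$ if and only if it meets $C_{\sigma\cap\tau}(a)$. So the map $\Gamma_c(C_\tau(a),-)\to\Gamma_c(C_{\sigma\cap\tau}(a),-)$ is invertible on $\bC_\Omega$, and hence on $\cC_\sigma$. By \eqref{down}, $\Phi_\tau(F)\simeq\Phi_{\sigma\cap\tau}(F)$ for all $\tau$. This says that $\Phi(F)\simeq j_{\sigma*}\Phi_\sigma(F)$.

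It remains to show that the counit $\epsilon\colon\Phi_\sigma(F)\to\cE$ is invertible in each degree $[a]$. Let $\chi\in P_\sigma$ agree with $a$ on $\hs$. Let $B$ be an open ball around $\chi$ on which $|\langle x-\chi,v\rangle|<1$ for all primitive ray generators $v\in L$ of $\hs$. By integrality, $B$ meets $C_\sigma(b)$ exactly when $b-a\in\hs^\vee$. So $\Phi_\sigma(p_!\bC_B)\simeq t^aA_\sigma$, with generator $\eta(1)\in(\bC_B\star\Theta_\sigma)_\chi$. By naturality of $\eta$, the adjunction isomorphism $\Gamma(B,\tF)\simeq\hom(t^aA_\sigma,\cE)=\cE_{[a]}$ factors as
\begin{equation}
\Gamma(B,\tF)\longrightarrow\tF_\chi\xrightarrow{\ \eta\ }(\tF\star\Theta_\sigma)_\chi\simeq\Phi_\sigma(F)_{[a]}\xrightarrow{\ \epsilon\ }\cE_{[a]} .
\end{equation}
Shrinking $B$, we see that $\epsilon\circ\eta$ is invertible. The map $\eta$ is invertible because $\tF\in\cC_\sigma$. Hence so is $\epsilon$.
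\end{proof}

\section{Vanishing for a single cone}

In this section and the next we fix $F\in\lSh_\Lambda(T^n)$. Thus $\ms(\tF)\subset\bigcup_{\tau\in\Sigma}P_\tau\times(-\tau)$. Let $\sigma\in\Sigma$.

\begin{lemma}\label{key}
If $Z\subset M_\bR$ is locally closed in the $\sigma^\vee$-topology and disjoint from $P_\sigma$, then $\hom(\bC_Z,\tF)\simeq0$.
\end{lemma}

\begin{proof}
Write $x\leq y$ when $y-x\in\sigma^\vee$. In the $\sigma^\vee$-topology, open sets are stable under going up and closed sets under going down. So any point lying between two points of $Z$ belongs to $Z$.

For each $\tau\in\Sigma$, choose $u_\tau$ as in \eqref{sep} and put
\begin{equation}
Z_\tau:=\{z\in Z\mid z+\bR_{\geq0}u_\tau\subset Z\}.
\end{equation}
If $Z=\Omega\cap Z'$ with $\Omega$ open and $Z'$ closed in the $\sigma^\vee$-topology, then $Z_\tau=Z\cap\bigcap_{t\geq0}(Z'-tu_\tau)$. So $Z_\tau$ is closed in $Z$ for this topology.

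We claim that $Z_\tau\cap P_\tau=\varnothing$. Suppose that $z$ lies in both sets. Since $P_\tau\subset P_{\sigma\cap\tau}$, \eqref{faces} gives $w\in(\sigma\cap\tau)^\perp$ with $z+w\in P_\sigma$. For a large integer $k$ we have $ku_\tau\pm w\in\sigma^\vee$, that is,
\begin{equation}
z\ \leq\ z+w+ku_\tau\ \leq\ z+2ku_\tau .
\end{equation}
The outer points lie in $Z$ and the middle one lies in $P_\sigma$. This is a contradiction.

The closed subsets $Z_\tau$ cut $Z$ into the locally closed pieces
\begin{equation}
Y_J:=\bigcap_{\tau\notin J}Z_\tau\cap\bigcap_{\tau\in J}(Z\setminus Z_\tau),\qquad J\subset\Sigma,
\end{equation}
and $\bC_Z$ is a finite extension of the $\bC_{Y_J}$. Fix $J$ with $Y_J\neq\varnothing$, and note that $u_\tau\neq0$ for $\tau\in J$. We apply Proposition \ref{prop} to $Y_J$, with
\begin{equation}
\gamma:=\sum_{\tau\in J}\bR_{\geq0}u_\tau\subset\sigma^\vee,\qquad W:=M_\bR\setminus\bigcup_{\tau\notin J}P_\tau .
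\end{equation}
Since $\gamma\subset\sigma^\vee$, the set $Y_J$ is locally closed in the $\gamma$-topology.

Let $y\in Y_J$. For each $\tau\in J$ there is $t_\tau\geq0$ with $y+t_\tau u_\tau\notin Z$. If $y+\sum_{\tau\in J}s_\tau u_\tau\in Z$ with all $s_\tau\geq0$, then $s_\tau<t_\tau$ for each $\tau$; otherwise $y+t_\tau u_\tau$ would lie between two points of $Z$. So $(y+\gamma)\cap Z$ is bounded, which gives assumption (i). It also shows that $\gamma$ contains no line, because for such a line $l$ we would have $l\subset\sigma^\perp$ and hence $y+l\subset Z$.

By the claim, $W\supset Y_J$. If $(x,-\xi)\in\ms(\tF)$ and $x\in W$, then $\xi\in\tau$ for some $\tau\in J$. Thus $\xi(u_\tau)\leq0$, and so $\xi\notin\Int\gamma^\vee$. This is assumption (ii), and we conclude that $\hom(\bC_{Y_J},\tF)\simeq0$.
\end{proof}

\begin{proposition}\label{onecone}
If $H\in\cC_\sigma$ is bounded below and its stalks vanish on $P_\sigma$, then $\hom(H,\tF)\simeq0$.
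\end{proposition}

\begin{proof}
The left orthogonal of $\tF$ is stable under shifts, extensions and colimits. The complex $H$ is the colimit of its truncations from above. Each truncation is bounded, so it is a finite extension of shifts of cohomology sheaves of $H$. By Lemma \ref{proj} (iii), we may therefore assume that $H$ is the pull-back of a single sheaf on the $\sigma^\vee$-topology, with zero stalks on $P_\sigma$.

Such a sheaf is the filtered union of its subsheaves generated by finitely many local sections. Each of these is a finite extension of sheaves generated by one section. A sheaf generated by a section over $\Omega$ is a quotient of $\bC_\Omega$, hence equals $\bC_Z$ for a relatively closed $Z\subset\Omega$. All these subquotients have zero stalks on $P_\sigma$, so Lemma \ref{key} applies.
\end{proof}

\section{Gluing the cones}

Let $R$ be the convolution of the $R_\sigma$ over all $\sigma\in\Sigma$, and define $\Theta_\Sigma$ by the exact triangle
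\begin{equation}\label{triangle}
R\longrightarrow\bC_{\{0\}}\longrightarrow\Theta_\Sigma\longrightarrow .
\end{equation}
Expanding the product and using $\Theta_\sigma\star\Theta_\tau\simeq\Theta_{\sigma\cap\tau}$, we see that $\Theta_\Sigma$ is a finite extension of shifts of the $\Theta_\sigma$, $\sigma\in\Sigma$.

\begin{lemma}\label{unit}
We have $\tF\star R\simeq0$.
\end{lemma}

\begin{proof}
Put $H:=\tF\star R$. We first show that $H\star\bC_{\{\xi\leq0\}}\simeq0$ for every $\xi\in N_\bR$.

If $\xi\in\sigma$ for some $\sigma\in\Sigma$, then $\bC_{\{\xi\leq0\}}$ is the cone of $\bC_{\{\xi>0\}}\to\bC_{M_\bR}$. It lies in $\cC_\sigma$, so it is killed by the factor $R_\sigma$.

Otherwise, choose a closed convex cone $\gamma$ with nonempty interior such that $\Int\gamma^\vee$ contains $\xi$ and meets no cone of $\Sigma$. Fix $w\in\Int\gamma$ and $c\in\bR$. The compact sets
\begin{equation}
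D_k:=(kw-\gamma)\cap\{\xi\geq-k\},\qquad D'_k:=D_k\cap\{\xi\leq c-1/k\}
\end{equation}
are cofinal among the compact subsets of $M_\bR$ and of $\{\xi<c\}$, respectively. For large $k$, the set $D_k\setminus D'_k=(kw-\gamma)\cap\{\xi>c-1/k\}$ is bounded and locally closed in the $\gamma$-topology. Proposition \ref{prop} with $W=M_\bR$ gives $\Gamma_{D'_k}(M_\bR,\tF)\simeq\Gamma_{D_k}(M_\bR,\tF)$. In the colimit we get $\Gamma_c(\{\xi<c\},\tF)\simeq\Gamma_c(M_\bR,\tF)$, that is, $\Gamma_c(\{\xi\geq c\},\tF)\simeq0$. These complexes are the stalks of $\tF\star\bC_{\{\xi\leq0\}}$, so the first step is complete.

Now fix $x\in M_\bR$. Let $I:=\{(y,\xi)\in M_\bR\times N_\bR\mid\xi(y-x)\geq0\}$, and let $q\colon I\to M_\bR$ be the projection. The compactly supported cohomology of $q^{-1}H$ on the fiber of $I$ over $\xi$ is $(H\star\bC_{\{\xi\leq0\}})_x\simeq0$. Hence $\Gamma_c(I,q^{-1}H)\simeq0$. On the other hand, $q^{-1}(x)=N_\bR$, and every other fiber of $q$ is a closed half-space, which has no compactly supported cohomology. So $\Gamma_c(I,q^{-1}H)\simeq H_x[-n]$, and $H_x\simeq0$.
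\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
One implication is Lemma \ref{easy} (ii). For the other, let $G$ be bounded below with $\Phi(G)\simeq0$. Since $\hom(G,F)$ is the complex of derived $M$-invariants of $\hom(\tG,\tF)$, it suffices to show that the latter vanishes. By \eqref{triangle}, we may replace $\tG$ by $\tG\star R$ and by the $\tG\star\Theta_\sigma$.

By Lemma \ref{unit}, $\tF\simeq\tF\star\Theta_\Sigma$ is a finite extension of objects of the categories $\cC_\sigma$. Each $R_\sigma$ is a factor of $R$, so $\hom(\tG\star R,\tF)\simeq0$ by Lemma \ref{proj} (ii).

The object $\tG\star\Theta_\sigma\in\cC_\sigma$ is bounded below by \eqref{stalk}, and its stalks vanish on $P_\sigma$ by \eqref{down}. So $\hom(\tG\star\Theta_\sigma,\tF)\simeq0$ by Proposition \ref{onecone}.
\end{proof}

\section{Proof of the correspondence}

\begin{proof}[Proof of Theorem \ref{main} (i)]
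Put $\cE_e:=\Phi(G_e)\in\Coh\cX$. For $\cE\in\Qcoh\cX$, the stalk of $K(\cE)$ on the simplex $e$ is
\begin{equation}\label{Kstalk}
\hom(G_e,K(\cE))\simeq\hom(\cE_e,\cE).
\end{equation}
So $K$ preserves boundedness below.

The cone of the unit $G_e\to K(\cE_e)$ is therefore bounded below, and $\Phi$ kills it by Proposition \ref{ff}. By Theorem \ref{kernel} it lies in $\cN$. Thus $K(\cE_e)$ corepresents the stalk on $e$ in $\lSh_\Lambda(T^n)$. Stalks preserve colimits and detect zero objects, so the $K(\cE_e)$ are compact generators. It follows that $\lSh_\Lambda(T^n)$ is the ind-completion of $\wSh_\Lambda(T^n)$, and that the fully faithful functor $K$ identifies $\wSh_\Lambda(T^n)$ with the thick subcategory $\mathcal T\subset\Coh\cX$ generated by the $\cE_e$.

It remains to show that $\mathcal T=\Coh\cX$. Let $\cE\in\Coh\cX$. By (F3), $K(\cE)$ is given by a bounded below complex of representations of $\cS$. This complex is the filtered union of its subcomplexes $F_i$ of finite total dimension. A finite poset has finite global dimension, and the $G_e$ are its indecomposable projectives, so $\Phi(F_i)\in\mathcal T$. By Proposition \ref{ff},
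\begin{equation}
\cE\simeq\Phi K(\cE)\simeq\varinjlim_i\Phi(F_i),
\end{equation}
and this system is uniformly bounded below. As $\cE$ is coherent, its identity map factors through some $\Phi(F_i)$. Hence $\cE\in\mathcal T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii) and (iii)]
Here $\cX$ is a proper Deligne--Mumford stack. Let $\omega$ be its dualizing sheaf, so that $\bD:=\mathcal{H}om(-,\omega)$ is an anti-involution of $\Coh\cX$.

An object of $\cSh_\Lambda(T^n)$ lies in the thick subcategory generated by the $G_e$, so it is compact in $\lSh_\Lambda(T^n)$. By (i), it has the form $K(\cE)$ with $\cE\in\Coh\cX$. We determine which $\cE$ occur. By \eqref{Kstalk} and $\mathcal T=\Coh\cX$, the sheaf $K(\cE)$ has perfect stalks if and only if $\hom(\cF,\cE)$ is perfect for all $\cF\in\Coh\cX$. Applying $\bD$, this means that $\hom(\bD\cE,\cF)$ is perfect for all $\cF\in\Coh\cX$.

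If $\bD\cE$ is perfect, this condition holds by properness. Conversely, assume the condition. Any point $i\colon\Spec\bC\to\cX$ is a finite morphism, so we may take $\cF=i_*\bC$. We find that $i^*\bD\cE$ is bounded. A bounded coherent complex whose derived fibers at all closed points are bounded is perfect, so $\bD\cE$ is perfect.

Thus $\mathcal P\mapsto K(\bD(\mathcal P^\vee))\simeq K(\mathcal P\otimes\omega)$ is an equivalence from $\perf\cX$ to $\cSh_\Lambda(T^n)$. If $\cX$ is also smooth, then $\bD\cE$ is perfect for every $\cE\in\Coh\cX$, and so $\cSh_\Lambda(T^n)=K(\Coh\cX)=\wSh_\Lambda(T^n)$.
\end{proof}

\begin{remark}
The boundedness in Theorem \ref{kernel} cannot be dropped when $\cX$ is singular. Otherwise $\Phi$ would be conservative on $\lSh_\Lambda(T^n)$, and $K$ would be an equivalence $\Qcoh\cX\simeq\lSh_\Lambda(T^n)$. Every coherent sheaf would then be compact in $\Qcoh\cX$, and hence perfect.
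\end{remark}

\end{document}
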